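\documentclass{amsart}
\usepackage{amssymb,amsmath}

\DeclareMathOperator{\diam}{diam}
\def\R{\mathbb{R}}
\def\theta{\vartheta}
\def\phi{\varphi}
\def\epsilon{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Convex lenses shrink self-similarly]{A short proof that convex
  lens-shaped networks shrink self-similarly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53E10, 35B40, 52A40}
\keywords{Curve shortening flow, networks, triple junctions, Gage's
  inequality.}

\begin{abstract}
  Schn\"urer et al.\ proved that curve shortening flow contracts the
  loop of a convex symmetric lens-shaped network to a point, that there
  is exactly one self-similarly shrinking lens, and that this lens is
  the smooth limit of the rescaled flow. We derive all three statements
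  from one elementary inequality of Gage type and textbook parabolic
  theory. The proof needs no distance comparison, no Gaussian
  monotonicity formula, no analysis of period integrals and no numerical
  estimates.
\end{abstract}

\maketitle

\section{Introduction}\label{intro sec}
\noindent
A planar network moves by curve shortening flow if its edges satisfy
\begin{equation}\label{mcf}
  \langle\dot X,\nu\rangle=-\kappa
\end{equation}
and meet in threes at angles of $120^\circ$. Here $X$ is the position,
$\nu$ a unit normal and $-\kappa\nu$ the curvature vector. After Carlo
Mantegazza, Matteo Novaga, and Vincenzo Tortorelli \cite{MNT} had
treated triods, Oliver Schn\"urer and his coauthors \cite{Lens}
determined the behavior of a network with a loop, the \emph{symmetric
lens-shaped network}, or \emph{lens} for short. It consists of an arc
above the $x^1$-axis, the mirror image of that arc, and two half-lines
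in the axis; see Section \ref{notation sec}. We write $\Omega_t$ for the
open region enclosed by a lens $M_t$.

The main result of \cite{Lens} is the counterpart for lenses of the
theorem of Michael Gage and Richard Hamilton \cite{GH}. It has three
parts, and we give a short proof of all of them.

\begin{theorem}\label{point thm}
  Every convex lens $M_0$ is the initial value of a flow
  $(M_t)_{t\in[0,T)}$ of convex lenses with
  $T=\frac{3|\Omega_0|}{4\pi}$, smooth for $t>0$ and spatially $C^2$ up
  to $t=0$. The Hausdorff distance between $M_t$ and the $x^1$-axis
  tends to zero as $t\nearrow T$.
\end{theorem}

We call a flow \emph{self-similar} if its time slices are dilates of one
another about the origin.

\begin{theorem}\label{unique thm}
  Exactly one self-similar flow $(N_t)_{t\in(-\infty,0)}$ of lenses,
  convex or not, converges to the $x^1$-axis in Hausdorff distance as
  $t\nearrow0$. Its time slices are strictly convex and symmetric about
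  the $x^2$-axis.
\end{theorem}

\begin{theorem}\label{limit thm}
  For a flow as in Theorem \ref{point thm}, the set
  $\bigcap_{t\in[0,T)}\Omega_t$ consists of one point $x_0$, and
  $$(2(T-t))^{-1/2}(M_t-x_0)\to N_{-1/2}\qquad\text{smoothly as }
  t\nearrow T.$$
\end{theorem}

In \cite{Lens}, the shape of $\Omega_t$ is controlled by adapting
Gerhard Huisken's distance comparison \cite{H98}, and blow-up limits are
identified with his monotonicity formula \cite{H90}. The longest step is
the uniqueness in Theorem \ref{unique thm}. It combines barriers, period
bounds of Ben Andrews \cite{Andrews} and numerical estimates of singular
integrals. Xinfu Chen and Jong-Shenq Guo also obtained the shrinking
lens, in their classification of shrinking networks with one bounded
region \cite{CG07}, and later studied graphs with other contact angles
\cite{CG11}. Giovanni Bellettini and Matteo Novaga \cite{BN} removed the
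convexity assumption by classifying the possible singularities; they
take the uniqueness of the shrinking lens as known.

We proceed differently. We construct one shrinking lens by shooting, and
measure every other strictly convex lens by its isoperimetric deficit
relative to that one. A single inequality, Proposition \ref{gage prop},
forces the scale-invariant deficit to decay like a power of $T-t$. This
controls the shape, identifies the limit and rules out a second
shrinking lens, all at once.

For closed curves this strategy is due to Michael Gage. He deduced the
monotonicity of the isoperimetric ratio from the inequalities of
Bonnesen and Cauchy--Schwarz \cite{G83}, and strengthened it to obtain
convergence \cite{G84}. In \cite{G93} he carried out the argument
relative to a centrally symmetric convex body and obtained uniqueness of
self-similar solutions to anisotropic flows. A related uniqueness
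theorem is in \cite{BLYZ}; Xinqun Mei, Guofang Wang, and Liangjun Weng
\cite{MWW} note that it applies to the even solitons of a planar
capillary flow. Our contribution is the observation that Gage's method
survives the corners of a lens, with no symmetry about the $x^2$-axis
assumed, together with a short derivation of a remainder term
proportional to the deficit. The only results on parabolic equations
that we quote are short-time existence for a scalar Neumann problem, the
maximum principle, and the linear estimates of De Giorgi--Nash and
Schauder.

Section \ref{notation sec} introduces the two parameterizations that we
use. In Section \ref{long sec} we show that the flow exists while it
encloses positive area. Section \ref{self sec} contains the key
inequality and the proof of Theorem \ref{unique thm}, and Section
\ref{proof sec} completes the other two proofs. The fish-shaped network
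in the appendix of \cite{Lens} plays no role in these theorems and is
not treated here.

\section{Notation}\label{notation sec}
\noindent
Put $\alpha=\pi/3$. Let $\gamma$ be a smooth embedded arc from $(a,0)$
to $(b,0)$, $a<b$, which is regular up to its endpoints and otherwise
lies in $\{x^2>0\}$. Assume that its initial and final unit tangents are
$(\cos\alpha,\sin\alpha)$ and $(\cos\alpha,-\sin\alpha)$. The associated
\emph{lens} is the union of $\gamma$, its reflection in the $x^1$-axis,
and the part of that axis outside $(a,b)$. Its \emph{midpoint} is
$m=(\frac{a+b}2,0)$. We let $\nu$ point out of the enclosed region
$\Omega$. The theorem of turning tangents, applied to $\partial\Omega$,
gives
\begin{equation}\label{turning}
  \int_\gamma\kappa\,ds=2\alpha.
\end{equation}
The lens is \emph{convex} if $\kappa\ge0$ on $\gamma$, that is, if
$\Omega$ is convex. It is \emph{strictly convex} if $\kappa>0$ on
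$\gamma$, endpoints included. A \emph{flow} of lenses is a family whose
arcs satisfy \eqref{mcf}, and which is smooth after the initial time and
$C^2$ up to it. Lenses \emph{converge smoothly} if regular
parameterizations of their arcs on a fixed compact interval converge in
every $C^k$. A dot denotes a time derivative.

\subsection{Polar Coordinates}
If the lens is convex and $p\in\Omega$ lies on the $x^1$-axis, then
$\gamma$ can be written as $X=p+e^{w(\phi)}(\cos\phi,\sin\phi)$,
$\phi\in[0,\pi]$. For any curve of this form,
\begin{equation}\label{polar}
  \langle X-p,\nu\rangle=\frac{e^w}{(1+w_\phi^2)^{1/2}},\qquad
  \kappa=e^{-w}\,\frac{1+w_\phi^2-w_{\phi\phi}}{(1+w_\phi^2)^{3/2}}.
\end{equation}
Hence $w(\phi,t)$ describes a flow of lenses precisely if
\begin{equation}\label{pde}
  \dot w=e^{-2w}\left(\frac{w_{\phi\phi}}{1+w_\phi^2}-1\right),\qquad
  w_\phi(0,t)=-\cot\alpha,\quad w_\phi(\pi,t)=\cot\alpha.
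\end{equation}
This is a scalar quasilinear Neumann problem on a fixed interval, and we
use the standard local existence theorem for it
\cite[Section 8.5]{Lunardi}: for smooth initial data satisfying the
boundary conditions, \eqref{pde} has a unique solution on a short time
interval. The solution is of class $C^{2+\beta,1+\beta/2}$, $0<\beta<1$,
up to the initial time, and by Schauder theory it is smooth afterwards.

\subsection{The Support Function}
By \eqref{turning}, the arc of a strictly convex lens can be
parameterized by its normal $\nu=(\sin\theta,\cos\theta)$, where
$\theta\in J:=[-\alpha,\alpha]$. A prime denotes $d/d\theta$. The
support function $S=\langle X,\nu\rangle$ satisfies
$$X=S\nu+S'\nu',\qquad X'=(S''+S)\nu',\qquad S''+S=1/\kappa.$$
In particular $x^2=S\cos\theta-S'\sin\theta$. As the endpoints lie on
the axis, $S$ belongs to the linear space
$$\mathcal R:=\{u\in C^\infty(J):
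u'(\pm\alpha)=\pm\cot\alpha\cdot u(\pm\alpha)\}.$$
Conversely, if $S\in\mathcal R$ and $S''+S>0$, then $S\nu+S'\nu'$ traces
a concave graph, which is the arc of a strictly convex lens. We note
that
\begin{equation}\label{ends}
  S(\alpha)=b\sin\alpha,\qquad S(-\alpha)=-a\sin\alpha.
\end{equation}
Since $\Omega=\{x:x^1\sin\theta+|x^2|\cos\theta<S(\theta)\text{ for all
}\theta\in J\}$, an inequality between support functions implies the
corresponding inclusion of regions.

Let $d\mu=d\theta/(2\alpha)$ be the uniform probability measure on $J$.
For $u,v\in\mathcal R$ define
$$Q(u,v):=\int u\,(v''+v)\,d\mu.$$
Integration by parts gives
\begin{equation}\label{parts}
  2\alpha\,Q(u,v)=\int_J(uv-u'v')\,d\theta
  +\cot\alpha\cdot\big((uv)(\alpha)+(uv)(-\alpha)\big),
\end{equation}
so $Q$ is symmetric. By the divergence theorem,
$|\Omega|=\int_\gamma S\,ds$, and therefore
\begin{equation}\label{def A}
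  A:=Q(S,S)=\int\frac S\kappa\,d\mu=\frac{|\Omega|}{2\alpha}.
\end{equation}
Along a flow of strictly convex lenses, \eqref{mcf} yields
\begin{equation}\label{evol}
  \dot S=-\kappa,\qquad\dot A=2Q(\dot S,S)=-2.
\end{equation}

\section{Long-Time Existence}\label{long sec}
\noindent
In polar coordinates, convexity is preserved by the maximum principle,
and it makes \eqref{pde} uniformly parabolic as long as the region
contains a fixed disc.

\begin{lemma}[Strict convexity]\label{convex lem}
  A solution of \eqref{pde} that starts from a convex lens is strictly
  convex at all later times, and
  $\overline{\Omega_{t'}}\subset\Omega_t$ for $t<t'$.
\end{lemma}
\begin{proof}
  Let $v=-\dot w=e^{-w}(1+w_\phi^2)^{1/2}\kappa$. Differentiating
  \eqref{pde} in time shows that $v$ solves a homogeneous linear
  parabolic equation, with $v_\phi=0$ at $\phi=0,\pi$. The coefficients
  depend only on $w$, $w_\phi$ and $w_{\phi\phi}$, so they and $v$ are
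  continuous up to the initial time. At that time $v\ge0$, and
  $v\not\equiv0$ by \eqref{turning}. The strong maximum principle and
  Hopf's lemma give $v>0$ on $[0,\pi]$ afterwards.
\end{proof}

Every flow of convex lenses is, locally in time, a solution of
\eqref{pde}. So the lemma applies to all such flows.

\begin{lemma}[Derivative bounds]\label{bounds lem}
  Let $(M_t)_{t\in[t_0,t_1]}$ be a flow of convex lenses, and assume
  that $B_r(p)\subset\Omega_t\subset B_R(p)$ for all $t$, where $p$ lies
  on the $x^1$-axis. Then on $[0,\pi]\times[t_0+\epsilon,t_1]$ each
  derivative of $w$ is bounded in terms of its order, $r$, $R$ and
  $\epsilon>0$.
\end{lemma}
\begin{proof}
  We have $r\le e^w\le R$, and $\langle X-p,\nu\rangle\ge r$ by
  convexity. Thus $|w_\phi|\le R/r$ by \eqref{polar}, and
  $P:=e^{-2w}/(1+w_\phi^2)$ lies between two positive constants. The
  bounded function $q=w_\phi$ solves
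  $$\dot q=\left(Pq_\phi-e^{-2w}\right)_\phi$$
  and is constant on each lateral boundary. The De Giorgi--Nash estimate
  \cite[Chapter III, Theorem 10.1]{LSU} bounds a H\"older norm of such a
  solution, up to the lateral boundary and away from the initial time,
  in terms of bounds for $q$, $P$, $1/P$ and $e^{-2w}$.

  The function $w$ is H\"older continuous in time as well. Indeed,
  $\frac12\partial_te^{2w}=(\arctan w_\phi)_\phi-1$, so the mean of
  $e^{2w}$ over an interval of length $d\le\pi$ changes at a rate of at
  most $C/d$. On that interval it differs from $e^{2w}$ by at most $Cd$.
  To compare nearby times $t$ and $t'$, take $d=|t-t'|^{1/2}$.

  Hence $\dot w=Pw_{\phi\phi}-e^{-2w}$ is a linear equation with
  H\"older coefficients and constant Neumann data. Away from the initial
  time, the Schauder estimates \cite[Chapter IV, \S\S5, 10]{LSU} bound
  two more derivatives of $w$ than of the coefficients, in parabolic
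  H\"older norms. The coefficients involve only $w$ and $w_\phi$, so the
  claim follows by induction.
\end{proof}

\begin{proposition}[Maximal time]\label{time prop}
  Every convex lens $M_0$ is the initial value of a flow of convex
  lenses on $[0,T)$, where
  $T=\frac{|\Omega_0|}{4\alpha}=\frac{3|\Omega_0|}{4\pi}$. Along this
  flow $A=2(T-t)$.
\end{proposition}
\begin{proof}
  Local existence and uniqueness, together with Lemma \ref{convex lem},
  give a flow of convex lenses on a maximal interval $[0,T')$. By
  \eqref{def A} and \eqref{evol} we have $A=2(T-t)$, so $T'\le T$.

  Suppose that $T'<T$. The intersection of the nested regions $\Omega_t$
  is then convex, symmetric about the $x^1$-axis and of positive area.
  It therefore contains a disc centered on that axis. By Lemma
  \ref{bounds lem}, the solution of \eqref{pde} about this center
  extends smoothly to $t=T'$, where it describes a convex lens. We
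  restart the flow from that lens. The joined solution is
  $C^{2+\beta,1+\beta/2}$ across $T'$, hence smooth there, which
  contradicts maximality.
\end{proof}

\section{Existence and Uniqueness of the Shrinking Lens}\label{self sec}
\noindent
Let $N$ be a lens and $N_t=\lambda(t)N$, with $\lambda>0$ and
$\lambda(-\frac12)=1$. This family solves \eqref{mcf} if and only if
$\kappa=-\lambda\dot\lambda\,\langle X,\nu\rangle$ on $N$. As
$\kappa\not\equiv0$, the product $\lambda\dot\lambda$ is then constant.
Convergence to the axis means that $\lambda(t)\to0$ as $t\nearrow0$, so
$\lambda=\sqrt{-2t}$. The flows in Theorem \ref{unique thm} thus
correspond to the lenses with
\begin{equation}\label{shrinker}
  \kappa=\langle X,\nu\rangle.
\end{equation}
Differentiating \eqref{shrinker} with respect to arc length gives
$\kappa_s=\langle X,X_s\rangle\kappa$, so $\kappa$ vanishes on $\gamma$
either everywhere or nowhere. By \eqref{turning}, such a lens is
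strictly convex, and \eqref{shrinker} reads $\kappa=S$.

\subsection{Existence}
We use a shooting argument and the first integral of Uwe Abresch and
Joel Langer \cite{AL}.

\begin{proposition}\label{exist prop}
  There is an even, positive function $W\in\mathcal R$ with $W''+W=1/W$.
\end{proposition}
\begin{proof}
  For $0<h\le1$, solve the equation with $W(0)=h$ and $W'(0)=0$. Since
  $$W'^2+W^2-\log W^2=h^2-\log h^2,$$
  the solution is positive and defined on $\R$. It is even, and
  $\log x\le x/2$ gives $W^2\le2+4|\log h|$. We need a zero of the
  continuous function
  $$y(h):=W(\alpha)\cos\alpha-W'(\alpha)\sin\alpha
  =h-\int_0^\alpha\frac{\sin\theta}{W}\,d\theta
  \le h-\frac{1-\cos\alpha}{\sqrt{2+4|\log h|}}.$$
  The right-hand side is negative for small $h$. For $h=1$ we have
  $W\equiv1$ and $y(1)=\cos\alpha>0$. So a zero exists.
\end{proof}

Fix one such $W$. It is the support function of a lens $N$ that solves
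\eqref{shrinker} and is symmetric about the $x^2$-axis. As $W>0$, the
region $\Omega_*$ enclosed by $N$ contains the origin. Note that
$Q(W,W)=1$.

\subsection{Integral Estimates}
For a strictly convex lens with support function $S$, define its length
relative to $N$ by
\begin{equation}\label{def L}
  L:=Q(S,W)=\int\frac SW\,d\mu=\int\frac W\kappa\,d\mu>0.
\end{equation}
The two integrals agree because $Q$ is symmetric. Horizontal translations
do not change $\kappa(\theta)$, $A$ or $L$.

We derive a Bonnesen inequality from Wirtinger's inequality. For closed
curves this is a classical route.

\begin{lemma}[Bonnesen inequality for lenses]\label{bonnesen lem}
  Every strictly convex lens satisfies $L^2\ge A$. Put
  $\delta:=\sqrt{L^2-A}\in[0,L)$. If the midpoint $m$ is the origin, then
  $|S/W-L|\le\delta$ on $J$. Consequently, for any position of $m$,
  \begin{equation}\label{inclusion}
    (L-\delta)\,\Omega_*\subset\Omega-m\subset(L+\delta)\,\Omega_*.
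  \end{equation}
\end{lemma}
\begin{proof}
  Translate $m$ to the origin, so that $S(-\alpha)=S(\alpha)$ by
  \eqref{ends}. Fix $\theta_0\in J$ and let $r=S(\theta_0)/W(\theta_0)$.
  Then $u=S-rW\in\mathcal R$ satisfies $u(-\alpha)=u(\alpha)$ and
  $u(\theta_0)=0$. We extend $u$ across the corner by
  $$u(\theta):=u(\alpha)\frac{\sin\theta}{\sin\alpha}\qquad
  \text{for }\alpha\le\theta\le\pi-\alpha.$$
  Since $u(\pi-\alpha)=u(-\alpha)$, it extends further to a continuous,
  piecewise smooth function of period $\pi$. We compute
  $$\int_\alpha^{\pi-\alpha}(u^2-u'^2)\,d\theta
  =2\cot\alpha\cdot u(\alpha)^2,$$
  which is exactly the boundary term in \eqref{parts}. Therefore
  $$2\alpha\,Q(u,u)=\int_{\theta_0}^{\theta_0+\pi}(u^2-u'^2)\,d\theta
  \le0,$$
  by Wirtinger's inequality for a function vanishing at both ends of an
  interval of length $\pi$. As $Q(u,u)=A-2rL+r^2$, this says that
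  $(r-L)^2\le L^2-A$.
\end{proof}

\begin{proposition}[Gage inequality with remainder]\label{gage prop}
  There is a constant $\sigma>0$ such that every strictly convex lens
  satisfies
  \begin{equation}\label{gage}
    AL\int\frac\kappa W\,d\mu\ge L^2+\sigma\delta^2.
  \end{equation}
\end{proposition}
\begin{proof}
  We may assume that $m=0$. Let $f=S/W$ and $g=f-L$. Then
  $\int g\,d\mu=0$, and $|g|\le\delta<L$ by Lemma \ref{bonnesen lem}.
  Define $\psi>0$ by
  $$\psi^2:=2Lf-A=f^2+(\delta^2-g^2),$$
  so that $0<f\le\psi\le2L$. By \eqref{def A} and \eqref{def L},
  $$\int\psi^2\,\frac W\kappa\,d\mu
  =2L\int\frac S\kappa\,d\mu-A\int\frac W\kappa\,d\mu=AL.$$
  The Cauchy--Schwarz inequality and
  $\psi-f=\frac{\delta^2-g^2}{\psi+f}\ge\frac{\delta^2-g^2}{4L}$ now give
  \begin{equation}\label{cs}
    AL\int\frac\kappa W\,d\mu\ge\left(\int\psi\,d\mu\right)^2
    \ge L^2+\frac12\int(\delta^2-g^2)\,d\mu.
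  \end{equation}

  It remains to show that $|g|$ cannot be close to $\delta$ on most of
  $J$. Since $S,W\in\mathcal R$, we have $g'(\pm\alpha)=0$. We integrate
  the identity $gW\big((gW)''+gW\big)=g^2+g\,(W^2g')'$ and obtain
  $$\int\left(g^2-W^2g'^2\right)d\mu=Q(S-LW,S-LW)=A-L^2=-\delta^2.$$
  Hence $\int W^2g'^2\,d\mu\le2\delta^2$. Having mean zero, $g$ vanishes
  at some $\theta_0\in J$. With $\omega=\min_JW$ it follows that
  $$g(\theta)^2\le|\theta-\theta_0|\int_Jg'^2
  \le\frac{4\alpha}{\omega^2}\,|\theta-\theta_0|\,\delta^2.$$
  Thus $g^2\le\delta^2/2$ on a set of $\mu$-measure at least
  $\eta:=\min\{1,\omega^2/(16\alpha^2)\}$. As $g^2\le\delta^2$
  everywhere, \eqref{cs} implies \eqref{gage} with $\sigma=\eta/4$.
\end{proof}

\subsection{Uniqueness}
\begin{proof}[Proof of Theorem \ref{unique thm}]
  The flow $N_t=\sqrt{-2t}\,N$ has the stated properties. Consider any
  lens that solves \eqref{shrinker}. We have seen that it is strictly
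  convex with $\kappa=S$. So $A=1$ by \eqref{def A}, and
  $\int\kappa/W\,d\mu=L$ by \eqref{def L}. Inequality \eqref{gage}
  becomes $L^2\ge L^2+\sigma\delta^2$, whence $\delta=0$ and $L=1$. By
  \eqref{inclusion} the lens is a translate of $N$, so its curvature is
  $W$. Therefore $S=\kappa=W$.
\end{proof}

\section{Proof of Theorems \ref{point thm} and \ref{limit thm}}
\label{proof sec}
\noindent
Let $(M_t)_{t\in[0,T)}$ be the flow of Proposition \ref{time prop}. It is
strictly convex for $t>0$. Write $\rho(t):=\sqrt{2(T-t)}=\sqrt A$.

\begin{proof}[Proof of Theorem \ref{point thm}]
  By \eqref{evol} and \eqref{def L}, $\dot A=-2$ and
  $\dot L=-\int\kappa/W\,d\mu$. For the deficit
  $E:=\delta^2/A=L^2/A-1\ge0$, inequality \eqref{gage} therefore gives
  $$\dot E=-\frac2{A^2}\left(AL\int\frac\kappa W\,d\mu-L^2\right)
  \le-\frac{\sigma}{T-t}\,E.$$
  So $E\,(T-t)^{-\sigma}$ is non-increasing, and in particular
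  \begin{equation}\label{decay}
    \delta/\rho\to0\quad\text{and}\quad L/\rho\to1
    \qquad\text{as }t\nearrow T.
  \end{equation}
  By \eqref{inclusion}, $\diam\Omega_t\to0$. The nested compact sets
  $\overline{\Omega_t}$ thus shrink to the single point
  $x_0=\lim_{t\nearrow T}m(t)$ of the $x^1$-axis, and $M_t$ converges to
  that axis in Hausdorff distance.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit thm}]
  Since $\overline{\Omega_{t'}}\subset\Omega_t$ for $t<t'$, we have
  $\bigcap_t\Omega_t=\bigcap_t\overline{\Omega_t}=\{x_0\}$.

  We first rescale about the midpoint and set
  $\tilde M_t:=(M_t-m(t))/\rho(t)$. By \eqref{inclusion} and
  \eqref{decay}, the function $w$ that describes $\tilde M_t$ in polar
  coordinates about the origin converges uniformly to the one that
  describes $N$. To bound its derivatives, view $\tilde M_t$ as the
  final slice of the flow
  $$\tau\mapsto\left(M_{t+\rho(t)^2\tau}-m(t)\right)/\rho(t),
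  \qquad-1\le\tau\le0.$$
  Its regions are nested, and $\rho(t-\rho(t)^2)=\sqrt3\,\rho(t)$. So for
  $t$ close to $T$, \eqref{inclusion} and \eqref{decay} show that they
  all contain $\frac12\Omega_*$ and have diameter at most
  $2\diam\Omega_*$. Lemma \ref{bounds lem} bounds every derivative of $w$
  at $\tau=0$ independently of $t$. By the Arzel\`a--Ascoli theorem,
  $\tilde M_t\to N$ smoothly.

  Finally we replace $m(t)$ by $x_0$. The convergence just proved gives
  $\rho(t)\,\kappa(\pm\alpha,t)\to W(\pm\alpha)$, and these two limits
  are equal. By \eqref{ends} and \eqref{evol},
  $$|\dot m|=\frac{|\kappa(\alpha,t)-\kappa(-\alpha,t)|}{2\sin\alpha}
  =o(1/\rho).$$
  As $\dot\rho=-1/\rho$, integration over $[t,T)$ yields
  $|m(t)-x_0|=o(\rho(t))$. Hence $(M_t-x_0)/\rho(t)$ differs from
  $\tilde M_t$ by a translation that tends to zero, and it too converges
  smoothly to $N=N_{-1/2}$.
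\end{proof}

\end{document}
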